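\documentclass[11pt,leqno,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The Gibbs-non-Gibbs crossover for mean-field spins\\
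under general one-dimensional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study real-valued mean-field spins whose potential is an arbitrary non-negative Borel function of the magnetisation, and which evolve as independent copies of an arbitrary non-exploding regular diffusion on the line. We show that an empirical measure is good at time $t$ if and only if a conditional rate function has a unique global minimiser, and if and only if the time-evolved potential is differentiable there. If the diffusion does not come down from infinity, then every potential has a single crossover time $t_c\in[0,\infty]$ from Gibbs to non-Gibbs, and we give a formula for $t_c$. We also determine exactly which diffusions allow Gibbsianness to be recovered after it is lost. This extends the results of den Hollander, Redig and van Zuijlen for Brownian motions and continuously differentiable potentials. The main tool is total positivity.
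\end{abstract}

%=====================================================================
\section{Introduction and main results}

\subsection{Background}

A measure is Gibbs when its single-site conditional probabilities depend continuously on the conditioning. Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR02} found that a stochastic dynamics can destroy this property in finite time, and can restore it later. In \cite{EFHR10} they proposed to explain such transitions by the non-uniqueness of the most likely history of the system given its present state. For the Curie-Weiss model, with the mean-field notion of Gibbsianness of K\"ulske and Le Ny \cite{KL07}, this was worked out in \cite{EK10,FHM13}.

Den Hollander, Redig and van Zuijlen \cite{HRZ15} treated real-valued spins with a Gaussian reference measure and a potential $V\in C^1(\R,[0,\infty))$ of the magnetisation, evolving as independent Brownian motions. They proved that Gibbsianness is equivalent to uniqueness of the minimisers of a rate function, and that it is lost at a single crossover time, which can be read off from the second difference quotient of $V$. They noted that Ornstein-Uhlenbeck processes behave in the same way, and left general independent diffusions for later work \cite[Section 1.8]{HRZ15}. That problem differs in two respects. The transition kernel is not explicit, and the conditional probabilities depend on the whole empirical measure of the conditioning instead of on its mean.

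The closest other results that we know of are the following. K\"ulske and Opoku \cite{KO08} showed that uniqueness of minimisers implies Gibbsianness for compact spin spaces and differentiable interactions. Van Zuijlen \cite[Section 1.4]{Z18} announced the same implication for independent dynamics, and named empirical measures on non-compact spaces as a topic for future research. Redig and Wang \cite{RW12} studied optimal histories of small-noise processes. Kraaij, Redig and van Zuijlen \cite{KRZ21} conjectured that, for a large variety of models, Gibbsianness, uniqueness of optimal histories and differentiability of the time-evolved rate function are equivalent. They proved the equivalence of the last two for a class of dynamics under which the magnetisation is a Markov process, which is not the case for independent diffusions with a non-linear drift.

In the present paper we solve the problem for \emph{all} non-exploding regular diffusions on $\R$ and \emph{all} non-negative Borel potentials. The three-fold equivalence always holds. The single crossover time, on the other hand, does not always exist, and we give a necessary and sufficient condition for every potential to have one.

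\subsection{Outline}

Section~\ref{S1.3} introduces the model. Section~\ref{S1.4} characterises the good empirical measures, Section~\ref{S1.5} identifies the crossover time, and Section~\ref{S1.6} determines when recovery is possible. Examples and a discussion follow in Sections~\ref{S1.7}--\ref{S1.8}. Section~\ref{S2} contains preparatory lemmas, and the theorems are proved in Sections~\ref{S3}--\ref{S5}. Appendix~\ref{A} derives the form of total positivity that we use.

\subsection{Potential, Diffusion dynamics, Sequentially Gibbs}\label{S1.3}

In this section we describe the time-evolved measures and their conditional probabilities, and define good and bad empirical measures (Definition~\ref{def:good}).

The \emph{reference measure} $\lambda$ is a probability measure on $\R$ with a continuous and strictly positive Lebesgue density, such that $\int e^{\theta x}\lambda(\D x)<\infty$ for all $\theta\in\R$. We write $\lambda^\theta$ for the probability measure proportional to $e^{\theta x}\lambda(\D x)$. A \emph{potential} is a Borel function $V\colon\R\to[0,\infty)$. At time $0$ the $n$ spins have law
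\begin{equation}
\mu_{n,0}(\D x)=\frac1{Z_n}\exp\Big[-nV\Big(\frac{x_1+\dots+x_n}{n}\Big)\Big]\,\lambda^{\otimes n}(\D x).
\end{equation}
This law does not change when $V$ is altered on a null set, and the results are phrased in terms of
\begin{equation}
V_*(r)=\lim_{\delta\downarrow0}\ \essinf_{|r'-r|<\delta}V(r')\in[0,\infty]\qquad(r\in\R).
\end{equation}
The function $V_*$ is lower semicontinuous, and equals $V$ if $V$ is continuous. Moreover $V_*\le V$ almost everywhere, since $\{V<V_*\}$ is covered by the null sets $I\cap\{V\le c\}$, with $I$ a rational interval and $c<\essinf_IV$ rational.

Let $X$ be a regular diffusion on $\R$ without killing or explosion, i.e., a strong Markov process with continuous paths in $\R$ that can reach every point from every other point. Any non-exploding solution of
\begin{equation}\label{eq:sde}
\D X_t=b(X_t)\,\D t+\sigma(X_t)\,\D B_t,
\end{equation}
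with $b,\sigma$ continuous and $\sigma>0$, is an example. The speed measure $\omega$ of $X$ is locally finite and has full support. The transition kernel is $P_t(x,\D y)=p_t(x,y)\,\omega(\D y)$, where $p$ is continuous and strictly positive on $(0,\infty)\times\R^2$, is symmetric in $(x,y)$, and satisfies the Chapman-Kolmogorov equation (see \cite[Section 4.11]{IM}, \cite[Section II.1]{BS}). Let $\mu_{n,t}$ be the law at time $t$ when the spins start from $\mu_{n,0}$ and move as independent copies of $X$.

For $t>0$ and $y,\theta\in\R$, put
\begin{equation}
\pi^\theta_{t,y}(\D x)=\frac{p_t(x,y)\,\lambda^\theta(\D x)}{\int p_t(x',y)\,\lambda^\theta(\D x')},
\qquad
\Lambda_{t,y}(\theta)=\log\int e^{\theta x}\,\pi^0_{t,y}(\D x)
\end{equation}
(the integrals are finite by Lemma~\ref{lem:kernel}). Thus $\pi^\theta_{t,y}$ is the law of $X_0$ given $X_t=y$ when $X_0$ has law $\lambda^\theta$. Its mean is $\Lambda'_{t,y}(\theta)$ and its variance is $\Lambda''_{t,y}(\theta)$.

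By Bayes' formula, the law under $\mu_{n,t}$ of the first spin, given that the other spins are $\mathbf y=(y_2,\dots,y_n)$, is
\begin{equation}\label{eq:gamma}
\gamma_{n,t}(\mathbf y,\cdot)=\frac{\int P_t(x,\cdot)\,G_n(x)\,\lambda(\D x)}{\int G_n(x)\,\lambda(\D x)},
\qquad
G_n(x)=\bE\Big[e^{-nV((x+\xi_2+\dots+\xi_n)/n)}\Big],
\end{equation}
where the $\xi_i$ are independent with laws $\pi^0_{t,y_i}$. This version is weakly continuous in $\mathbf y$ by Scheff\'e's lemma, and is the only such version. It depends on $\mathbf y$ through the empirical measure $L(\mathbf y)=\frac1{n-1}\sum_{i=2}^n\delta_{y_i}$.

Let $\cP_t$ be the set of probability measures $\nu$ on $\R$ under which $y\mapsto\Lambda_{t,y}(\theta)$ is integrable for every $\theta$, and put $\Lambda_{t,\nu}=\int\Lambda_{t,y}\,\nu(\D y)$. We say that $\nu_k\to\nu$ in $\cP_t$ when $\nu_k\to\nu$ weakly and $\Lambda_{t,\nu_k}\to\Lambda_{t,\nu}$ pointwise. By convexity it suffices to check rational $\theta$, so this convergence is metrisable. By the strong law of large numbers, every $\nu\in\cP_t$ is a limit of empirical measures $L(\mathbf y^n)$ with $\mathbf y^n\in(\operatorname{supp}\nu)^{n-1}$.

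\begin{definition}\label{def:good}
Let $t\in(0,\infty)$.
\begin{enumerate}
\item[(a)] $\nu\in\cP_t$ is \emph{good} if there is a probability measure $\gamma_\nu$ such that $\gamma_{n,t}(\mathbf y^n,\cdot)\to\gamma_\nu$ weakly whenever $\mathbf y^n\in\R^{n-1}$ and $L(\mathbf y^n)\to\nu$ in $\cP_t$. Otherwise $\nu$ is \emph{bad}.
\item[(b)] $(\mu_{n,t})_{n\in\N}$ is \emph{sequentially Gibbs} if every $\nu\in\cP_t$ is good.
\end{enumerate}
\end{definition}

\noindent
For Brownian motion and standard Gaussian $\lambda$ we have $\Lambda_{t,y}(\theta)=(\theta y+\frac12t\theta^2)/(1+t)$, and $\gamma_{n,t}$ depends only on the mean of $L(\mathbf y)$. In that case $\nu$ is good if and only if its mean is a good magnetisation in the sense of \cite{HRZ15}.

\subsection{Good empirical measures}\label{S1.4}

In this section we characterise goodness in two ways and identify the limiting kernel (Theorem~\ref{thm:good}).

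For $\nu\in\cP_t$, let $\Lambda^*_{t,\nu}(r)=\sup_\theta[\theta r-\Lambda_{t,\nu}(\theta)]$. Its derivative $\theta_{t,\nu}$ is the inverse function of $\Lambda'_{t,\nu}$ (Lemma~\ref{lem:convex}). Define
\begin{equation}
J_{t,\nu}=V_*+\Lambda^*_{t,\nu},\qquad V_t(\nu)=\min_{r\in\R}J_{t,\nu}(r),
\end{equation}
and let $\cM_{t,\nu}$ be the set of global minimisers of $J_{t,\nu}$. One should think of $J_{t,\nu}-V_t(\nu)$ as the rate function of the magnetisation at time $0$ given the empirical measure at time $t$, and of $V_t$ as the potential of $\mu_{n,t}$ relative to the reference measure $\lambda P_t$. We call $V_t$ \emph{differentiable} at $\nu$ if the limits
\begin{equation}
\partial_\eta V_t(\nu)=\lim_{\epsilon\downarrow0}\frac{V_t((1-\epsilon)\nu+\epsilon\eta)-V_t(\nu)}{\epsilon}
\end{equation}
exist for all finitely supported probability measures $\eta$ and are affine in $\eta$.

Our first main result is proved in Section~\ref{S3}.

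\begin{theorem}\label{thm:good}
Let $t\in(0,\infty)$ and $\nu\in\cP_t$.
\begin{enumerate}
\item[{\rm(a)}] The following are equivalent:\\
{\rm(a1)} $\nu$ is good,\\
{\rm(a2)} $J_{t,\nu}$ has a unique global minimiser,\\
{\rm(a3)} $V_t$ is differentiable at $\nu$.
\item[{\rm(b)}] If $\cM_{t,\nu}=\{q\}$, then $\gamma_\nu=\lambda^\theta P_t$ with $\theta=\theta_{t,\nu}(q)$, and the convergence in Definition~{\rm\ref{def:good}} holds in total variation.
\item[{\rm(c)}] Suppose that $q_1=\min\cM_{t,\nu}<q_2=\max\cM_{t,\nu}$, and put $\theta_i=\theta_{t,\nu}(q_i)$. Then $\lambda^{\theta_1}P_t\ne\lambda^{\theta_2}P_t$, and each of these measures is the limit of $\gamma_{n,t}(\mathbf y^n,\cdot)$ along some sequence with $L(\mathbf y^n)\to\nu$. If $\nu$ has bounded support, then the spins in both sequences can be taken uniformly bounded.
\end{enumerate}
\end{theorem}

\subsection{The crossover time}\label{S1.5}

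In this section we introduce a condition on the dynamics (Definition~\ref{def:range}) under which every potential has a single crossover time, and we compute that time (Theorem~\ref{thm:cross}).

\begin{definition}\label{def:range}
The pair $(X,\lambda)$ has \emph{full range} if
\begin{equation}
\lim_{y\to\pm\infty}\Lambda'_{t,y}(\theta)=\pm\infty\qquad(t>0,\ \theta\in\R).
\end{equation}
\end{definition}

\noindent
We will see in Section~\ref{S1.6} that this holds for every $\lambda$ when $X$ does not come down from infinity. The dynamics enters the crossover time only through the largest conditional variance
\begin{equation}\label{eq:v}
v_t(\theta)=\sup_{y\in\R}\Lambda''_{t,y}(\theta)\in(0,\infty].
\end{equation}
Call $V_*$ \emph{locally semiconvex} if it is finite and every bounded interval has a constant $C$ for which $V_*(r)+Cr^2$ is convex on it. Such a function is twice differentiable almost everywhere. With the convention $0\cdot\infty=0$, put
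\begin{equation}\label{eq:Gamma}
\Gamma(t)=
\begin{cases}
\displaystyle\esssup_{r\in\R}\ [-V_*''(r)]^+\;v_t\big(-V_*'(r)\big)&\text{if $V_*$ is locally semiconvex},\\
\infty&\text{otherwise}.
\end{cases}
\end{equation}
Our second main result is proved in Section~\ref{S4}.

\begin{theorem}\label{thm:cross}
Suppose that $(X,\lambda)$ has full range, and let $V$ be any potential. Then $\Gamma$ is non-decreasing, and
\begin{equation}
t_c=\inf\{t>0\colon\,\Gamma(t)>1\}\in[0,\infty]
\end{equation}
has the following properties.
\begin{enumerate}
\item[{\rm(a)}] For $t\in(0,t_c)$, $(\mu_{n,t})_{n\in\N}$ is sequentially Gibbs.
\item[{\rm(b)}] For $t\in(t_c,\infty)$, $(\mu_{n,t})_{n\in\N}$ is not sequentially Gibbs, and there is a bad measure supported on at most two points.
\item[{\rm(c)}] For $t=t_c\in(0,\infty)$, every $\cM_{t,\nu}$ is a point or an interval. If $V$ is real analytic, or if the supremum in \eqref{eq:v} is attained for no $\theta$, then $(\mu_{n,t})_{n\in\N}$ is sequentially Gibbs.
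\end{enumerate}
\end{theorem}

\subsection{Recovery of Gibbsianness}\label{S1.6}

In this section we show that full range is also necessary for a single crossover time (Theorem~\ref{thm:recovery}), and relate it to the boundary behaviour of $X$ (Theorem~\ref{thm:boundary}). Both results are proved in Section~\ref{S5}.

\begin{theorem}\label{thm:recovery}
If $(X,\lambda)$ does not have full range, then there are a smooth potential $V$ with bounded derivative and times $0<t_1<t_2<\infty$ such that $(\mu_{n,t})_{n\in\N}$ is not sequentially Gibbs for $t=t_1$ and is sequentially Gibbs for all $t\ge t_2$.
\end{theorem}

Let $\mathfrak s$ be the scale function of $X$, normalised so that the generator is $\frac{\D}{\D\omega}\frac{\D}{\D\mathfrak s}$, and let $\tau_z$ be the hitting time of $z$. Since $X$ does not explode, Feller's classification leaves two cases at $+\infty$. It is an \emph{entrance} boundary if $\int_0^\infty\omega((x,\infty))\,\mathfrak s(\D x)<\infty$, and is \emph{natural} otherwise. Equivalently, it is natural if and only if $\lim_{y\to\infty}\PP_y(\tau_z<t)=0$ for all $z$ and $t$. The same applies to $-\infty$. We say that $X$ \emph{comes down from infinity} if it has an entrance boundary.

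\begin{theorem}\label{thm:boundary}
There exist $t>0$ and $\theta\in\R$ with $\sup_y\Lambda'_{t,y}(\theta)<\infty$ if and only if $+\infty$ is an entrance boundary and
\begin{equation}\label{eq:int}
\sup_{y\ge0}\int_0^\infty e^{\theta x}p_t(x,y)\,\lambda(\D x)<\infty\qquad\text{for some }t>0,\ \theta\in\R.
\end{equation}
The mirror-image statement holds at $-\infty$.
\end{theorem}

\noindent
Condition \eqref{eq:int} is automatic if some $p_t$ is bounded. It also holds, with $\theta=0$, if $\lambda$ is reversible for $X$, i.e., proportional to $\omega$. Since $\Lambda'_{t,y}(\theta)$ increases with $y$ (Lemma~\ref{lem:kernel}), Theorems~\ref{thm:cross}--\ref{thm:boundary} combine as follows.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[{\rm(a)}] Every potential has a single crossover time from Gibbs to non-Gibbs if and only if $(X,\lambda)$ has full range.
\item[{\rm(b)}] This is the case, for every $\lambda$, if $X$ does not come down from infinity.
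\item[{\rm(c)}] Suppose that $\lambda$ is reversible for $X$, or that some $p_t$ is bounded. Then there is a potential that loses and recovers Gibbsianness if and only if $X$ comes down from infinity.
\end{enumerate}
\end{corollary}

\subsection{Examples}\label{S1.7}

In this section $\lambda$ is standard Gaussian. We write $\kappa=\esssup[-V_*'']^+$, with $\kappa=\infty$ if $V_*$ is not locally semiconvex.

\begin{example}\textbf{[Brownian motion, arbitrary potentials]}\\
Here $v_t\equiv t/(1+t)$. Hence $t_c=\infty$ if $\kappa\le1$, and $t_c=1/(\kappa-1)$ if $\kappa\in(1,\infty]$. The function $J_{t,\nu}$ differs from $V_*(r)+\frac{1+t}{2t}r^2$ by an affine function, whose slope takes all values as $\nu$ varies. It follows that for every $t>0$, including $t=t_c$, the system is sequentially Gibbs if and only if $V_*(r)+\frac{1+t}{2t}r^2$ is finite and strictly convex. For $V\in C^1$ this is the criterion $\Phi_2V>-\frac{1+t}{2t}$ of \cite[Section 1.6]{HRZ15}, where $\Phi_2$ is the second difference quotient. (With $M=\kappa/2$ it gives $t_c=(2M-1)^{-1}$; the arXiv version of \cite{HRZ15} prints $(M-\frac12)^{-1}$.) For $b(x)=-ax$ with $a>0$ and $\sigma=1$ we get $1/v_t\equiv1+2a/(e^{2at}-1)$, so that $t_c=\frac1{2a}\log(1+\frac{2a}{\kappa-1})$ if $\kappa>1$, in agreement with \cite{RW12}.
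\end{example}

\begin{example}\textbf{[A non-linear drift: always sequentially Gibbs at $t=t_c$]}\\
Let $b(x)=a\tanh(ax)$ with $a>0$ and $\sigma=1$. This is the Doob transform of Brownian motion by $\cosh(ax)$, so $\pi^\theta_{t,y}$ has a density proportional to
\[
\exp\Big[-\frac{1+t}{2t}x^2+\Big(\theta+\frac yt\Big)x\Big]\Big/\cosh(ax).
\]
Its variance is strictly less than $t/(1+t)$ by the Brascamp-Lieb inequality \cite{BL76}, and tends to $t/(1+t)$ as $y\to\infty$. So $t_c$ is the same as for Brownian motion. However, by Theorem~\ref{thm:cross}(c) the system is now sequentially Gibbs at $t_c\in(0,\infty)$ for every potential.
\end{example}

\begin{example}\textbf{[Growth of the drift: threshold for recovery]}\\
Suppose that $b$ and $\sigma$ in \eqref{eq:sde} grow at most linearly, and let $f(x)=1/(1+x^2)$. Then $e^{-Ct}f(X_t)$ is a supermartingale for some $C>0$, so $\PP_y(\tau_z<t)\le e^{Ct}f(y)/f(z)$. Both boundaries are therefore natural, and Theorem~\ref{thm:cross} applies. Now let $b(x)=-\operatorname{sgn}(x)|x|^p$ with $p>0$ and $\sigma=1$. For $p>1$ both boundaries are entrance and $p_t$ is bounded (ultracontractivity, see \cite{KKR93}). Hence recovery is possible if and only if $p>1$.
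\end{example}

\begin{example}\textbf{[Non-smooth potentials]}\\
If $V$ is convex, then $J_{t,\nu}$ is strictly convex, so the system is sequentially Gibbs for all $t>0$ and every $X$. This covers $V(r)=|r|$, which is not sequentially Gibbs at $t=0$ \cite[Section 1.7]{HRZ15}. Under full range, the potentials $(1-|r|)^+$ and $\1_{[0,\infty)}(r)$ have $t_c=0$.
\end{example}

\subsection{Discussion}\label{S1.8}

\noindent\textbf{1.}
Condition (a2) of Theorem~\ref{thm:good} is the same as uniqueness of the optimal history. Let $R^\theta_y$ be the law of the path of $X$ started from $\lambda^\theta$ and conditioned on $X_t=y$. A history is a family $(Q_y)$ of such path laws with arbitrary dynamics, ending at $y$. If its mean initial position under $\nu$ is $r$, then its cost is $V_*(r)+\int H(Q_y|R^0_y)\,\nu(\D y)$, with $H$ the relative entropy. For $\theta=\theta_{t,\nu}(r)$ this cost equals $J_{t,\nu}(r)+\int H(Q_y|R^\theta_y)\,\nu(\D y)$, so optimal histories correspond one-to-one to points of $\cM_{t,\nu}$. Theorem~\ref{thm:good}(a) is thus the equivalence conjectured in \cite{KRZ21}, for independent diffusions on the line.

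\medskip\noindent\textbf{2.}
The time $t_c$ is not an artefact of the topology on $\cP_t$. For $t>t_c$, Theorems~\ref{thm:good}(c) and~\ref{thm:cross}(b) give non-Gibbsianness along uniformly bounded configurations. So $t_c$ is unchanged if only those are admitted in Definition~\ref{def:good}.

\medskip\noindent\textbf{3.}
Loss without recovery was found for unbounded lattice spins in \cite{KR06}, and recovery of differentiability was linked in \cite{KRZ21} to Hamiltonian trajectories with a finite lifetime. Corollary~\ref{cor} shows that, in our setting, unbounded spins alone do not prevent recovery.

\medskip\noindent\textbf{4.}
The key Lemma~\ref{lem:variance} combines total positivity \cite{KM59} with two classical ideas: the two-crossings property of mixtures \cite{S80} and the cut criterion for the convex order \cite{KN63}. A related monotonicity of the posterior variance at fixed posterior mean is known in Bayesian sequential analysis \cite{EKV22,BW26}. Lemma~\ref{lem:convex}(c) and formula \eqref{eq:danskin} are instances of standard arguments of Topkis and Danskin. Selecting the extreme minimisers by a small shift of the conditioning follows \cite{HRZ15}.

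\medskip\noindent\textbf{5.}
Our proofs use the order structure of the line. We do not treat vector-valued spins, Hamiltonians that depend on more than the magnetisation, or the interacting dynamics of \cite{KRZ21}.

%=====================================================================
\section{Preparatory lemmas}\label{S2}

The first lemma is a strict form of the theorem of Karlin and McGregor \cite{KM59}. It is proved in Appendix~\ref{A}.

\begin{lemma}\label{lem:tp}
For $t>0$, $x_1<\dots<x_k$ and $y_1<\dots<y_k$, we have $\det[p_t(x_i,y_j)]_{i,j=1}^k>0$. In particular, $p_t(x,y')/p_t(x,y)$ is strictly increasing in $x$ when $y<y'$.
\end{lemma}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[{\rm(a)}] $\sup_{x\in\R}p_t(x,y)$ is locally bounded in $(t,y)\in(0,\infty)\times\R$. Consequently $\Lambda_{t,y}$ is real analytic, it and its derivatives are continuous in $(t,y,\theta)$, and the Lebesgue density of $\pi^\theta_{t,y}$ at $x$ is strictly positive and continuous in $(x,y)$.
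\item[{\rm(b)}] $\pi^\theta_{t,y}$ is stochastically increasing in $y$, and $\Lambda'_{t,y}(\theta)$ is strictly increasing in $y$.
\item[{\rm(c)}] The map $\theta\mapsto\lambda^\theta P_t$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $|y|\le A$ and $x\ge0$. For $z\in[A,A+1]$, Lemma~\ref{lem:tp} gives $p_t(x,y)p_t(0,z)\le p_t(0,y)p_t(x,z)$. Integrating over $z$ against $\omega$, we get $p_t(x,y)\le p_t(0,y)/P_t(0,[A,A+1])$. The case $x\le0$ is symmetric. The rest follows by dominated convergence.

(b) For $y<y'$, the density of $\pi^\theta_{t,y'}$ with respect to $\pi^\theta_{t,y}$ is strictly increasing.

(c) For $\theta<\theta'$, the density of $\lambda^{\theta'}P_t$ with respect to $\lambda^\theta P_t$ is a constant multiple of $y\mapsto\exp[\Lambda_{t,y}(\theta')-\Lambda_{t,y}(\theta)]$, which is strictly increasing by (b).
\end{proof}

From now on we drop the index $t$ when it is fixed.

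\begin{lemma}\label{lem:convex}
Let $\nu,\nu',\nu_k\in\cP_t$.
\begin{enumerate}
\item[{\rm(a)}] $\Lambda'_\nu=\int\Lambda'_y\,\nu(\D y)$ is an increasing homeomorphism of $\R$. Hence $\Lambda^*_\nu$ is non-negative, strictly convex and $C^1$, with derivative $\theta_\nu=(\Lambda'_\nu)^{-1}$. The set $\cM_\nu$ is non-empty and compact.
\item[{\rm(b)}] If $\nu_k\to\nu$, then $\theta_{\nu_k}\to\theta_\nu$ locally uniformly. Every sequence $q_k\in\cM_{\nu_k}$ is bounded and has all its limit points in $\cM_\nu$.
\item[{\rm(c)}] If $\Lambda'_\nu<\Lambda'_{\nu'}$ on $\R$, then $\max\cM_\nu\le\min\cM_{\nu'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Difference quotients of convex functions are monotone, so we may differentiate under the integral. Each $\Lambda'_y$ is an increasing homeomorphism because $\pi^0_y$ has full support, and monotone convergence transfers this to $\Lambda'_\nu$. The function $J_\nu$ is lower semicontinuous and finite almost everywhere, and
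\begin{equation}\label{eq:coercive}
J_\nu(r)\ge|r|-\max\{\Lambda_\nu(1),\Lambda_\nu(-1)\}\qquad(r\in\R).
\end{equation}

(b) By convexity, $\Lambda_{\nu_k}\to\Lambda_\nu$ and $\Lambda'_{\nu_k}\to\Lambda'_\nu$ locally uniformly \cite[Theorems 10.8 and 25.7]{R70}. Hence the same holds for $\theta_{\nu_k}$ and $\Lambda^*_{\nu_k}$. For $q\in\cM_\nu$ we have $J_{\nu_k}(q_k)\le J_{\nu_k}(q)\to V_t(\nu)$. Now use \eqref{eq:coercive} and the lower semicontinuity of $V_*$.

(c) Since $\theta_{\nu'}<\theta_\nu$, the function $F=\Lambda^*_\nu-\Lambda^*_{\nu'}$ is strictly increasing. Let $q\in\cM_\nu$ and $q'\in\cM_{\nu'}$. Adding $J_\nu(q)\le J_\nu(q')$ and $J_{\nu'}(q')\le J_{\nu'}(q)$ gives $F(q)\le F(q')$.
\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{thm:good}}\label{S3}

Section~\ref{S3.1} contains two large deviation estimates (Lemmas~\ref{lem:lower}--\ref{lem:conc}). In Section~\ref{S3.2} they yield the limit of $G_n(x)/G_n(0)$. Since $V$ cannot be expanded, we absorb a shift of the first spin by an opposite shift of another spin. The proof is completed in Section~\ref{S3.3}.

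\subsection{Two large deviation estimates}\label{S3.1}

In Sections~\ref{S3.1}--\ref{S3.2} we assume that $\cM_\nu=\{q\}$, and write $\theta=\theta_\nu(q)$ and $j=J_\nu(q)$. We fix $\mathbf y^n=(y_2,\dots,y_n)$ with $L(\mathbf y^n)\to\nu$, suppressing the dependence of $y_i$ on $n$. Choose a bounded open interval $K$ with $\nu(K)>0$, and put $c=\nu(K)/2$. Then $I_n=\{i\colon y_i\in K\}$ has at least $cn$ elements for large $n$.

Let $\bP_n$ and $\bP_n^\theta$ be the laws under which $\xi_2,\dots,\xi_n$ are independent with laws $\pi^0_{y_i}$ and $\pi^\theta_{y_i}$, respectively. Put $S_n=\sum_i\xi_i$ and $\bar\Lambda_n=\frac1n\sum_i\Lambda_{y_i}$. Then $\bar\Lambda_n\to\Lambda_\nu$ pointwise, and
\begin{equation}\label{eq:tilt}
\frac{\D\bP_n}{\D\bP^\theta_n}=e^{n\bar\Lambda_n(\theta)-\theta S_n}=e^{-n\Lambda_\nu^*(q)-\theta(S_n-nq)+o(n)}.
\end{equation}

\begin{lemma}\label{lem:lower}
For every $\epsilon>0$ there is a $\delta>0$ such that, for large $n$,
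\begin{equation}
G_n(x)\ge e^{-n(j+\epsilon)}\qquad(|x|\le\delta n).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_n$ and $h_n^\theta$ be the densities of $S_n$ under $\bP_n$ and $\bP_n^\theta$. Let $A=\sup_{y\in K}|\Lambda'_y(\theta)|$, and let $c_1\in(0,1)$ be a lower bound for the densities of $\pi^\theta_y$, $y\in K$, on $[-A-3,A+3]$. Take $\delta\in(0,c/4)$ and $k=\lceil2\delta n\rceil$. Write $S_n=S'+S''$, where $S'$ is the sum of $k$ variables $\xi_i$ with $i\in I_n$.

Under $\bP^\theta_n$ the density of $S'$ is at least $c_1^k$ at every $z$ with $|z|\le(A+2)k$. To see this, restrict the $l$-th partial sum in the convolution integral to the interval of length $1$ centred at $lz/k$, for $l=1,\dots,k-1$. All increments then lie in $[-A-3,A+3]$.

Under $\bP_n^\theta$ we also have $S_n/n\to q$ in probability. This follows from Chernoff's bound, because $\bar\Lambda_n\to\Lambda_\nu$ and $\Lambda_\nu'(\theta)=q$. By Chebyshev's inequality, $|S'|\le(A+\frac12)k$ with probability tending to $1$. So, for large $n$, $|S''-nq|\le(A+1)k$ with probability at least $\frac12$. Conditioning on $S''$, we get
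\begin{equation}\label{eq:density}
h^\theta_n(s)\ge\tfrac12c_1^k\qquad(|s-nq|\le2\delta n).
\end{equation}

By the definition of $V_*$, the set of $r$ with $|r-q|<\delta$ and $V(r)\le V_*(q)+\epsilon/2$ has positive Lebesgue measure. Restrict the integral $G_n(x)=n\int e^{-nV(r)}h_n(nr-x)\,\D r$ to this set. By \eqref{eq:tilt} and \eqref{eq:density}, uniformly in $|x|\le\delta n$,
\[
\tfrac1n\log G_n(x)\ge-j-\tfrac\epsilon2-2\delta\big(|\theta|+\log(1/c_1)\big)-o(1).
\]
Since $c_1$ does not depend on $\delta$, the claim follows for small $\delta$.
\end{proof}

For $x\in\R$ and $\psi\in C_c(\R^2)$, define a probability measure and a random variable by
\begin{equation}
\D\bQ^x_n=\frac{e^{-nV((x+S_n)/n)}}{G_n(x)}\,\D\bP_n,\qquad T_n(\psi)=\frac1n\sum_{i=2}^n\psi(y_i,\xi_i).
\end{equation}
Square brackets after a measure denote expectation.

\begin{lemma}\label{lem:conc}
For all $x\in\R$ and $\psi\in C_c(\R^2)$,
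\begin{equation}\label{eq:conc}
\lim_{n\to\infty}\bQ^x_n[T_n(\psi)]=\iint\psi(y,u)\,\pi^\theta_y(\D u)\,\nu(\D y).
\end{equation}
\end{lemma}

\begin{proof}
Put $R_n=(x+S_n)/n$. Since $R_n$ has a density, $V(R_n)\ge V_*(R_n)$ almost surely. By the G\"artner-Ellis theorem, $R_n$ satisfies under $\bP_n$ the large deviation upper bound with the good rate function $\Lambda^*_\nu$. For bounded lower semicontinuous $F$, Varadhan's upper bound therefore gives
\[
\limsup_{n\to\infty}\tfrac1n\log\bP_n\big[e^{-nF(R_n)}\big]\le-\min(F+\Lambda_\nu^*)
\]
(see \cite[Theorem 2.3.6(a) and Lemma 4.3.6]{DZ}). Let $\delta>0$ and take $F=\min\{V_*,j+1\}+(j+1)\1_{(q-\delta,q+\delta)}$. Then $\min(F+\Lambda^*_\nu)>j$, because $q$ is the only minimiser of $J_\nu$. Together with Lemma~\ref{lem:lower}, this shows that
\begin{equation}\label{eq:Rn}
\bQ^x_n(|R_n-q|\ge\delta)\to0\qquad(\delta>0).
\end{equation}

Given $\epsilon>0$, choose $\delta$ such that $|\theta|\delta<\epsilon$ and $V_*\ge V_*(q)-\epsilon$ on $(q-\delta,q+\delta)$. By \eqref{eq:tilt} and Lemma~\ref{lem:lower}, for large $n$ we have $\D\bQ^x_n/\D\bP^\theta_n\le e^{4\epsilon n}$ on $\{|R_n-q|<\delta\}$. For $a>0$, Hoeffding's inequality gives
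\[
\bP^\theta_n\big(|T_n(\psi)-\bP_n^\theta[T_n(\psi)]|>a\big)\le2e^{-na^2/(2\|\psi\|_\infty^2)}.
\]
Taking $\epsilon$ small and using \eqref{eq:Rn}, we see that the same event has $\bQ_n^x$-probability tending to $0$. Finally, $T_n(\psi)$ is bounded, and $\bP_n^\theta[T_n(\psi)]$ tends to the right-hand side of \eqref{eq:conc} because $L(\mathbf y^n)\to\nu$ weakly.
\end{proof}

\subsection{An exchange identity}\label{S3.2}

\begin{proposition}\label{prop:ratio}
For every $x\in\R$, $G_n(x)/G_n(0)\to e^{\theta x}$. Moreover, there is a $C$ such that $G_n(x)/G_n(0)\le e^{C(1+|x|)}$ for all $x\in\R$ and all large $n$.
\end{proposition}

\begin{proof}
Let $f_y$ be the Lebesgue density of $\pi^0_y$. Choose $\beta\in(0,\frac14)$ with $(4\beta)^{c/2}\le e^{-j-2}$, and $A$ with $\pi^0_y([-A,A]^c)\le\beta$ for all $y\in K$. Take non-negative $\chi,\varphi\in C_c(\R)$ with $\chi=1$ on $K$ and $\varphi=1$ on $[-A-1,A+1]$, and put
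\[
\psi_z(y,u)=\frac{\chi(y)\,\varphi(u+z)}{f_y(u)}\qquad(z\in\R).
\]
Integrating out $\xi_i$ in the $i$-th term, we find
\[
G_n(x+z)\,\bQ_n^{x+z}[T_n(\psi_z)]
=\frac1n\sum_{i=2}^n\chi(y_i)\int\varphi(u+z)\,\bP_n\Big[e^{-nV((x+z+u+S_n-\xi_i)/n)}\Big]\,\D u.
\]
The right-hand side does not depend on $z$. Hence
\begin{equation}\label{eq:exchange}
G_n(x+z)\,\bQ_n^{x+z}[T_n(\psi_z)]=G_n(x)\,\bQ_n^{x}[T_n(\psi_0)]\qquad(x,z\in\R).
\end{equation}

\noindent$\bullet$ \textbf{Convergence.} By Lemma~\ref{lem:conc},
\[
\bQ^z_n[T_n(\psi_z)]\to\int\chi(y)e^{-\Lambda_y(\theta)}\,\nu(\D y)\int\varphi(u+z)e^{\theta u}\,\D u=C_0e^{-\theta z},
\]
where $C_0>0$ does not depend on $z$. So \eqref{eq:exchange} with $x=0$ gives $G_n(z)/G_n(0)\to e^{\theta z}$.

\medskip\noindent$\bullet$ \textbf{Domination.} Let $E_n$ be the event that $|\xi_i|>A$ for at least half of the $i\in I_n$. Then $\bP_n(E_n)\le2^{|I_n|}\beta^{|I_n|/2}\le e^{-n(j+2)}$. Let $\delta$ be given by Lemma~\ref{lem:lower} with $\epsilon=1$. Since $V\ge0$, we have $\bQ_n^{x'}(E_n)\le e^{-n}$ for $|x'|\le\delta n$. Outside $E_n$ and for $|z|\le1$,
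\[
T_n(\psi_z)\ge\frac{c}{2\sup\{f_y(u)\colon y\in K,\ |u|\le A\}},
\]
while $T_n(\psi_0)\le\|\psi_0\|_\infty$ always. So \eqref{eq:exchange} provides a $C_1\ge1$ such that $G_n(x+z)\le C_1G_n(x)$ whenever $|z|\le1$ and $|x+z|\le\delta n$. By iteration, $G_n(x)\le C_1^{1+|x|}G_n(0)$ for $|x|\le\delta n$. For $|x|>\delta n$ we use $G_n\le1$ to get $G_n(x)/G_n(0)\le e^{n(j+1)}\le e^{(j+1)|x|/\delta}$.
\end{proof}

\subsection{Completion of the proof}\label{S3.3}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
\textbf{(b) and (a2)$\Rightarrow$(a1).} By Proposition~\ref{prop:ratio} and dominated convergence, $G_n\lambda/\int G_n\,\D\lambda\to\lambda^\theta$ in total variation. Now apply \eqref{eq:gamma}.

\medskip\noindent\textbf{(c) and (a1)$\Rightarrow$(a2).} Since $\theta_1<\theta_2$, the two measures differ by Lemma~\ref{lem:kernel}(c). Let $K$ be a bounded interval with $\nu(K)>0$, and let $\nu_a$ be the image of $\nu$ under $y\mapsto y+a\1_K(y)$. Then $a\mapsto\nu_a$ is continuous into $\cP_t$, and $\Lambda'_{\nu_a}$ is strictly increasing in $a$. By Lemma~\ref{lem:convex}(c), the open intervals $(\min\cM_{\nu_a},\max\cM_{\nu_a})$ are disjoint. So $\cM_{\nu_a}$ is a single point $q(a)$ for all but countably many $a$.

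Let $a\downarrow0$ through such values. Then $q(a)\ge q_2$, so Lemma~\ref{lem:convex}(b) gives $q(a)\to q_2$ and $\theta_{\nu_a}(q(a))\to\theta_2$. By (b), $\nu_a$ is good and $\gamma_{\nu_a}\to\lambda^{\theta_2}P_t$. Approximate each $\nu_a$ by empirical measures with atoms in its support. A diagonal argument then yields $\mathbf y^n$ with $L(\mathbf y^n)\to\nu$ and $\gamma_{n,t}(\mathbf y^n,\cdot)\to\lambda^{\theta_2}P_t$. Letting $a\uparrow0$ selects $\theta_1$ in the same way.

\medskip\noindent\textbf{(a2)$\Leftrightarrow$(a3).} Let $\eta$ be finitely supported, and put $\nu^\epsilon=(1-\epsilon)\nu+\epsilon\eta$ and $\Delta_\eta=\Lambda_\eta-\Lambda_\nu$. Inserting $\theta_\nu(r)$ and $\theta_{\nu^\epsilon}(r)$ into the suprema that define the two Legendre transforms, we obtain
\[
-\epsilon\Delta_\eta(\theta_\nu(r))\le\Lambda^*_{\nu^\epsilon}(r)-\Lambda^*_\nu(r)\le-\epsilon\Delta_\eta(\theta_{\nu^\epsilon}(r)).
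\]
Evaluate this at points of $\cM_\nu$ and of $\cM_{\nu^\epsilon}$. Lemma~\ref{lem:convex}(b) then gives
\begin{equation}\label{eq:danskin}
\partial_\eta V_t(\nu)=-\max_{q\in\cM_\nu}\Delta_\eta(\theta_\nu(q)).
\end{equation}
This is affine in $\eta$ if $\cM_\nu$ is a single point.

Suppose instead that $q_1<q_2$, with the notation of (c). By Lemma~\ref{lem:kernel}(b), the open sets $\{\theta\colon\Lambda'_y(\theta)>\Lambda'_\nu(\theta)\}$ increase to $\R$ as $y\to\infty$. By compactness there is a $y_+$ for which $\Delta_{\delta_{y_+}}$ is strictly increasing on $[\theta_1,\theta_2]$. Likewise there is a $y_-$ for which $\Delta_{\delta_{y_-}}$ is strictly decreasing there. The maximum in \eqref{eq:danskin} is attained only at $q_2$ for $\eta=\delta_{y_+}$, and only at $q_1$ for $\eta=\delta_{y_-}$. For $\eta=\frac12(\delta_{y_+}+\delta_{y_-})$ it is therefore strictly less than the average of these two maxima. So \eqref{eq:danskin} is not affine.
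\end{proof}

%=====================================================================
\section{Proof of Theorem~\ref{thm:cross}}\label{S4}

Throughout this section $(X,\lambda)$ has full range. We show that the conditional variance grows with time (Lemma~\ref{lem:variance}), that $\Gamma(t)\le1$ is necessary for Gibbsianness at time $t$ (Lemma~\ref{lem:nec}), and that it is sufficient at all earlier times (Lemma~\ref{lem:suff}).

\begin{lemma}\label{lem:variance}
Let $0<s<t$ and $y,\theta\in\R$. Then $\Lambda''_{s,y}(\theta)<v_t(\theta)$.
\end{lemma}

\begin{proof}
By full range and continuity, there is a $y'$ for which $\pi=\pi^\theta_{s,y}$ and $\pi'=\pi^\theta_{t,y'}$ have the same mean. We show that $\pi'$ has the larger variance.

The density $\rho=\D\pi'/\D\pi$ is a positive multiple of $p_t(x,y')/p_s(x,y)$. By the Chapman-Kolmogorov equation, this ratio equals $g_-(x)+g_+(x)$ plus a constant, where
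\[
g_\pm(x)=\int_{\{\pm(z-y)>0\}}\frac{p_s(x,z)}{p_s(x,y)}\,p_{t-s}(z,y')\,\omega(\D z).
\]
By Lemma~\ref{lem:tp} with $k=2$, $g_+$ is strictly increasing. Let $x_1<x_2<x_3$, and apply Lemma~\ref{lem:tp} with $k=3$ to these points and to $z_-<y<z_+$. Dividing the $i$-th row by $p_s(x_i,y)$ and integrating over $z_-$ and $z_+$, we find that the matrix with rows $(g_-(x_i),1,g_+(x_i))$ has a positive determinant. By column operations, so does the matrix with rows $(1,g_+(x_i),\rho(x_i))$. This says that $\rho$ is a strictly convex function of $g_+$. In particular,
\[
\rho(x_2)<\max\{\rho(x_1),\rho(x_3)\}\qquad(x_1<x_2<x_3).
\]
So $\{\rho<1\}$ is an open interval, and $\rho=1$ in at most two points. Moreover,
\begin{equation}\label{eq:orth}
\int(\rho-1)\,\D\pi=\int x\,(\rho(x)-1)\,\pi(\D x)=0.
\end{equation}
The first equality shows that the interval is neither empty nor $\R$. If it were a half-line with endpoint $a$, then $(x-a)(\rho(x)-1)$ would have a strict sign almost everywhere, contradicting \eqref{eq:orth}. Hence it is a bounded interval $(a,a')$, and $(x-a)(x-a')(\rho(x)-1)>0$ almost everywhere. Integrating this and using \eqref{eq:orth}, we get $\int x^2\,\pi'(\D x)>\int x^2\,\pi(\D x)$.
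\end{proof}

\begin{lemma}\label{lem:nec}
Let $t>0$. If $\cM_{t,\nu}$ is a single point for every $\nu$ supported on at most two points, then $\Gamma(t)\le1$.
\end{lemma}

\begin{proof}
\textbf{Step 1: every point is a minimiser.} Let $\nu$ be supported on at most two points, let $\nu_a$ be its translate by $a\in\R$, and write $\cM_{\nu_a}=\{q(a)\}$. By Lemma~\ref{lem:convex}(b), $q$ is continuous. Fix $r^*$ with $V_*(r^*)<\infty$. By full range, $\theta_{\nu_a}(r^*)\to-\infty$ as $a\to\infty$. For large $a$ and all $r\le r^*-1$, the convexity of $\Lambda^*_{\nu_a}$ and $V_*\ge0$ give
\[
J_{\nu_a}(r)-J_{\nu_a}(r^*)\ge-V_*(r^*)+|\theta_{\nu_a}(r^*)|>0.
\]
Since $r^*$ can be taken arbitrarily large, $q(a)\to\infty$ as $a\to\infty$. Similarly $q(a)\to-\infty$ as $a\to-\infty$. So $q$ maps $\R$ onto $\R$.

\medskip\noindent\textbf{Step 2: semiconvexity.} Apply Step 1 to $\nu=\delta_0$. Given a bounded interval $I$, choose $A$ with $q([-A,A])\supset I$. Then
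\[
V_*(r)=\max_{|a|\le A}\big[V_t(\delta_a)-\Lambda^*_{\delta_a}(r)\big]\qquad(r\in I).
\]
The second derivative $(\Lambda^*_{\delta_a})''(r)=1/\Lambda_a''(\theta_{\delta_a}(r))$ is continuous in $(a,r)$, and hence bounded on $[-A,A]\times I$. So $V_*$ is locally semiconvex.

\medskip\noindent\textbf{Step 3: the bound.} Let $V_*$ be twice differentiable at $r$, put $\theta=-V_*'(r)$, and suppose that $-V_*''(r)v_t(\theta)>1$. Choose $y$ with $-V_*''(r)\Lambda_y''(\theta)>1$. By full range, there are $y'$ and an arbitrarily small $\epsilon\ge0$ such that $\nu=(1-\epsilon)\delta_y+\epsilon\delta_{y'}$ satisfies $\Lambda'_\nu(\theta)=r$. Since $\Lambda''_\nu\ge(1-\epsilon)\Lambda''_y$, we can arrange that $-V_*''(r)\Lambda_\nu''(\theta)>1$.

By Step 1, $r$ minimises $J_{\nu_a}$ for some $a$. The first-order condition reads $\Lambda'_{\nu_a}(\theta)=r$, and forces $a=0$ by Lemma~\ref{lem:kernel}(b). But $J''_\nu(r)=V_*''(r)+1/\Lambda_\nu''(\theta)<0$, a contradiction.
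\end{proof}

\begin{lemma}\label{lem:suff}
Let $\Gamma(t)\le1$, $0<s\le t$ and $\nu\in\cP_s$. Suppose that $q_1<q_2$ belong to $\cM_{s,\nu}$, and put $\theta_i=\theta_{s,\nu}(q_i)$. Then $s=t$, the function $J_{t,\nu}$ is constant on $[q_1,q_2]$, and for $\nu$-almost every $y$ we have $\Lambda''_{t,y}=v_t$ almost everywhere on $[\theta_1,\theta_2]$.
\end{lemma}

\begin{proof}
Let $u$ be minus the right derivative of $V_*$. By semiconvexity there is a $C\ge0$ with $u(r')-u(r)\le C(r'-r)$ for $q_1\le r\le r'\le q_2$. Hence the running supremum $\bar u(r)=\sup_{[q_1,r]}u$ is non-decreasing and Lipschitz on $[q_1,q_2]$.

Let $r\in(q_1,q_2)$ be a point where $u$ and $\bar u$ are differentiable and $\bar u'(r)>0$. Then $\bar u(r)=u(r)$, since otherwise $\bar u$ would be constant immediately to the right of $r$. As $u\le\bar u$, also $\bar u'(r)=u'(r)$. Therefore $\Gamma(t)\le1$ implies
\begin{equation}\label{eq:ae}
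v_t(\bar u(r))\,\bar u'(r)\le1\qquad\text{for almost every }r\in[q_1,q_2].
\end{equation}

The right derivative of $J_{s,\nu}$ at $q_1$ is non-negative, and its left derivative at $q_2$ is non-positive. Thus $\bar u(q_1)=u(q_1)\le\theta_1$ and $\bar u(q_2)\ge u(q_2-)\ge\theta_2$. By Tonelli's theorem, Lemma~\ref{lem:variance}, the change of variables $\theta=\bar u(r)$ and \eqref{eq:ae},
\begin{align*}
q_2-q_1=\Lambda'_{s,\nu}(\theta_2)-\Lambda'_{s,\nu}(\theta_1)
&=\int_{\theta_1}^{\theta_2}\!\!\int\Lambda''_{s,y}(\theta)\,\nu(\D y)\,\D\theta
\le\int_{\theta_1}^{\theta_2}v_t(\theta)\,\D\theta\\
&\le\int_{\bar u(q_1)}^{\bar u(q_2)}v_t(\theta)\,\D\theta
=\int_{q_1}^{q_2}v_t(\bar u(r))\,\bar u'(r)\,\D r\le q_2-q_1.
\end{align*}
So all three inequalities are equalities. The first gives $\Lambda''_{s,y}=v_t$ almost everywhere on $[\theta_1,\theta_2]$ for $\nu$-almost every $y$, which forces $s=t$ by Lemma~\ref{lem:variance}. The second gives $\bar u(q_i)=\theta_i$, because $v_t>0$. The third gives equality in \eqref{eq:ae}, so that $\bar u'>0$ and $\bar u=u$ almost everywhere. Consequently,
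\[
\Lambda'_{t,\nu}(\bar u(r))-q_1=\int_{\theta_1}^{\bar u(r)}v_t(\theta)\,\D\theta=r-q_1\qquad(r\in[q_1,q_2]).
\]
Hence $u=\theta_{t,\nu}$ almost everywhere on $[q_1,q_2]$, i.e., $J'_{t,\nu}=0$ almost everywhere there. Since $J_{t,\nu}$ is locally Lipschitz, it is constant on $[q_1,q_2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
By Lemma~\ref{lem:variance}, $v_t$ and $\Gamma(t)$ are non-decreasing in $t$. We use Theorem~\ref{thm:good}(a) throughout.

(a) For $s<t_c$, choose $t\in(s,t_c)$. Then $\Gamma(t)\le1$, so every $\cM_{s,\nu}$ is a single point by Lemma~\ref{lem:suff}.

(b) For $t>t_c$ we have $\Gamma(t)>1$, and Lemma~\ref{lem:nec} applies.

(c) Let $t=t_c\in(0,\infty)$. Since $\Lambda''_{s,y}(\theta)$ is continuous in $s$, we have $v_s\uparrow v_t$ as $s\uparrow t$, and so $\Gamma(t)\le1$. By Lemma~\ref{lem:suff}, every $\cM_{t,\nu}$ is a point or an interval, and a bad $\nu$ can exist only if the supremum in \eqref{eq:v} is attained for some $\theta$.

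Suppose that $V$ is real analytic and that $\cM_{t,\nu}=[q_1,q_2]$ with $q_1<q_2$. Then $\Lambda'_{t,\nu}(-V'(r))=r$ on $[q_1,q_2]$. By Lemma~\ref{lem:suff} there is a $y$ for which $\Lambda'_{t,y}-\Lambda'_{t,\nu}$ is constant on $[\theta_1,\theta_2]$. So the real analytic function $r\mapsto\Lambda'_{t,y}(-V'(r))-r$ is constant on $[q_1,q_2]$, and hence on $\R$. It follows that $V'(r)\to-\infty$ as $r\to\infty$, which contradicts $V\ge0$.
\end{proof}

%=====================================================================
\section{Proof of Theorems~\ref{thm:recovery} and~\ref{thm:boundary}}\label{S5}

\subsection{A potential with recovery}

The idea is to put the only concave part of $V$ at a magnetisation that a conditioning can select at small times but not at large times.

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
By Lemma~\ref{lem:kernel}(b), and after a reflection if necessary, there are $t_2,\theta_0,R$ with $\sup_y\Lambda'_{t_2,y}(\theta_0)<R$. For $t>t_2$, the Chapman-Kolmogorov equation shows that $\pi^{\theta_0}_{t,y}$ is a mixture of the measures $\pi^{\theta_0}_{t_2,z}$, $z\in\R$. Hence
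\begin{equation}\label{eq:late}
\theta_{t,\nu}(r)>\theta_0\qquad(t\ge t_2,\ \nu\in\cP_t,\ r\ge R).
\end{equation}
Put $\ell=|\theta_0|+1$ and $r_0=R+1$. Let $U\ge0$ be smooth and convex, with $0\le U'\le\ell$ and $U'=\ell$ on $[R,\infty)$. Let $g\ge0$ be smooth and supported in $[-1,1]$, with $|g'|\le1$, $g'(0)=0$ and $g''(0)<0$. For $\epsilon\in(0,1)$, define
\[
V(r)=U(r)+\epsilon\,g\big((r-r_0)/\epsilon\big)\qquad(r\in\R).
\]
Then $|V'|\le\ell+1$, $V'\ge|\theta_0|$ on $[R,\infty)$, and $V$ is convex on $(-\infty,R]$.

\medskip\noindent$\bullet$ \textbf{Gibbs for $t\ge t_2$.} By \eqref{eq:late}, $J'_{t,\nu}>0$ on $[R,\infty)$. On $(-\infty,R]$ the function $J_{t,\nu}$ is strictly convex. So its minimiser is unique.

\medskip\noindent$\bullet$ \textbf{Non-Gibbs at an earlier time.} Let $X_0$ have law $\lambda^\theta$, and let $\varphi\ge0$ be continuous, non-zero and compactly supported in $(r_0,\infty)$. Then
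\[
\E\big[(\Lambda'_{t,X_t}(\theta)-r_0)\varphi(X_t)\big]=\E\big[(X_0-r_0)\varphi(X_t)\big],
\]
and the right-hand side has a positive limit as $t\downarrow0$. So $\sup_y\Lambda'_{t,y}(\theta)>r_0$ for small $t$, and likewise $\inf_y\Lambda'_{t,y}(\theta)<r_0$. We can therefore choose $t_1\in(0,t_2)$ and $y_\pm$, independently of $\epsilon$, such that
\[
\Lambda'_{t_1,y_-}(\ell+1)<r_0<\Lambda'_{t_1,y_+}(-\ell-1).
\]
There is then a unique $y_1$ with $\Lambda'_{t_1,y_1}(-\ell)=r_0$. Fix $\epsilon$ so small that
\begin{equation}\label{eq:eps}
g''(0)/\epsilon+1/\Lambda''_{t_1,y_1}(-\ell)<0.
\end{equation}

Suppose that $\cM_{t_1,\delta_y}$ is a single point $q(y)$ for every $y$. Then $q$ is continuous, and $q(y)=\Lambda'_{t_1,y}(-V'(q(y)))$. It follows that $q(y_-)<r_0<q(y_+)$, so $q(y)=r_0$ for some $y$. Since $V'(r_0)=\ell$, this $y$ is $y_1$. But $J''_{t_1,\delta_{y_1}}(r_0)<0$ by \eqref{eq:eps}, a contradiction. So some $\delta_y$ is bad at time $t_1$.
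\end{proof}

\subsection{Natural and entrance boundaries}

For $\beta>0$ there is a positive increasing function $h_\beta$ with $\E_x[e^{-\beta\tau_z}]=h_\beta(x)/h_\beta(z)$ for $x<z$. We use the following result of Urusov and Zervos \cite[Theorem 1]{UZ17}: if $+\infty$ is natural, then $e^{-\beta t}h_\beta(X_t)$ is a martingale, so that $P_th_\beta=e^{\beta t}h_\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
\textbf{Necessity.} Suppose that $\sup_y\Lambda'_{t,y}(\theta)<\infty$. By Lemma~\ref{lem:kernel}(b), the negative parts of the measures $\pi^\theta_{t,y}$, $y\ge0$, have bounded first moments. Hence so do the measures themselves, and there is an $A>0$ with
\begin{equation}\label{eq:tight}
\pi^\theta_{t,y}([-A,A])\ge\tfrac12\qquad(y\ge0).
\end{equation}
Thus $\int e^{\theta x}p_t(x,y)\,\lambda(\D x)\le2\int_{-A}^Ae^{\theta x}p_t(x,y)\,\lambda(\D x)$. The right-hand side is bounded in $y$ by Lemma~\ref{lem:kernel}(a) and the symmetry of $p_t$. This proves \eqref{eq:int}.

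Assume that $+\infty$ is natural. Then
\[
\frac1{\E_A[e^{-\beta\tau_{A+1}}]}=\frac{h_\beta(A+1)}{h_\beta(A)}=\frac{P_th_\beta(A+1)}{P_th_\beta(A)}\le\sup_{y\in\R}\frac{p_t(A+1,y)}{p_t(A,y)}.
\]
The left-hand side diverges as $\beta\to\infty$. The ratio on the right is increasing in $y$, so it tends to infinity as $y\to\infty$. For $y\ge0$, Lemma~\ref{lem:tp} gives
\[
\frac{p_t(x,y)}{p_t(A,y)}\le\frac{p_t(x,0)}{p_t(A,0)}\quad(x\le A),\qquad
\frac{p_t(x,y)}{p_t(A+1,y)}\ge\frac{p_t(x,0)}{p_t(A+1,0)}\quad(x\ge A+1).
\]
Hence, with $C$ independent of $y$,
\[
\frac{\pi^\theta_{t,y}([-A,A])}{\pi^\theta_{t,y}([A+1,A+2])}\le C\,\frac{p_t(A,y)}{p_t(A+1,y)}\to0\qquad(y\to\infty).
\]
This contradicts \eqref{eq:tight}. So $+\infty$ is an entrance boundary.

\medskip\noindent\textbf{Sufficiency.} Let $t,\theta$ be as in \eqref{eq:int}. At an entrance boundary, $\E_y[\tau_z]=\int_z^y\omega((x,\infty))\,\mathfrak s(\D x)$ for $y>z$. So there is a $z>0$ with $\PP_y(\tau_z\le t/2)\ge\frac12$ for all $y\ge z$. By the strong Markov property, and the continuity and symmetry of $p$,
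\[
p_t(x,y)\ge\tfrac12\min\big\{p_s(z,x')\colon s\in[t/2,t],\ x'\in[-1,0]\big\}>0\qquad(x\in[-1,0],\ y\ge z).
\]
Since $xe^{-x}\le1$, we obtain
\[
\Lambda'_{t,y}(\theta-1)\le\frac{\int_0^\infty e^{\theta x}p_t(x,y)\,\lambda(\D x)}{\int_{-1}^0e^{(\theta-1)x}p_t(x,y)\,\lambda(\D x)},
\]
which is bounded for $y\ge z$. By monotonicity in $y$, $\sup_y\Lambda'_{t,y}(\theta-1)<\infty$.
\end{proof}

%=====================================================================
\appendix
\section{Strict total positivity}\label{A}

\begin{proof}[Proof of Lemma~\ref{lem:tp}]
Let $W=\{x\in\R^k\colon x_1<\dots<x_k\}$, and put $D_t(x,y)=\det[p_t(x_i,y_j)]$ for $x,y\in W$. Consider $k$ independent copies of $X$ started at $x$. They form a strong Markov process, because $P_t$ preserves bounded continuous functions by Scheff\'e's lemma. The theorem of Karlin and McGregor \cite{KM59} states that $D_t(x,y)\,\omega^{\otimes k}(\D y)$ is their distribution at time $t$ on the event that no two of them have met. Hence $D_t\ge0$, and $D_t(x,\cdot)\not\equiv0$ for small $t$ by continuity of paths.

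The function $D_t$ is symmetric and continuous. By the Cauchy-Binet formula,
\[
D_{s+t}(x,y)=\int_WD_s(x,z)\,D_t(z,y)\,\omega^{\otimes k}(\D z).
\]
Since $\omega$ has full support, it follows that
\begin{equation}\label{eq:trans}
D_s(x,z)>0\ \text{ and }\ D_t(z,y)>0\quad\Longrightarrow\quad D_{s+t}(x,y)>0.
\end{equation}
In particular, $D_t(x,x)>0$ for small $t$, and then for all $t$. Using \eqref{eq:trans} again, we see that the zero set of $t\mapsto D_t(x,y)$ is empty or is an interval with left endpoint $0$.

The operators $P_t$ form a self-adjoint contraction semigroup on $L^2(\omega)$. For $a,a'\in\R$ and $t>2\epsilon$ we have $p_t(a,a')=\langle p_\epsilon(a,\cdot),P_{t-2\epsilon}\,p_\epsilon(a',\cdot)\rangle$. By the spectral theorem, $p_t(a,a')$, and hence $D_t(x,y)$, is real analytic in $t>0$. So $D_t(x,y)$ vanishes either for all $t$ or for none. By \eqref{eq:trans}, its positivity is therefore an equivalence relation on $W$, and the classes are open. Since $W$ is connected, there is only one class.
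\end{proof}

\end{document}
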